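\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{conj}{Conjecture}
\def\bbr{{\mathbb R}}
\def\bbe{{\mathbb E}}
\def\bbp{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\sd{\mathop{\rm sd}\nolimits}
\def\Var{\mathop{\rm Var}\nolimits}
\def\Vol{\mathop{\rm Vol}\nolimits}

\title{Young tableaux in arbitrary dimension\\ and the Tracy--Widom exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marchal used the Jacobi ensemble to show that the entries on the edge of a
random $n\times n$ Young tableau fluctuate on the scale $n^{4/3}$. We consider
tableaux of arbitrary shape and arbitrary dimension $d$, for which no exact
formula is known. We determine the variance of every entry of the first row, up
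to a factor depending only on $d$, in terms of the curvature of the mean of that
row. For the cube $[n]^d$, and for all balanced shapes, it follows that the
fluctuations along an edge have order $n^{d-2/3}$ in an averaged sense. Thus the
Tracy--Widom exponent persists in every dimension. The proofs rest on
correlation inequalities, log-concavity and an entropy recursion.
\end{abstract}

\section{Statement of the results}

Let $d\geq 2$, write $[m]=\{1,\ldots,m\}$, and order $\{1,2,\ldots\}^d$
coordinatewise. A $d$-dimensional Young diagram is a finite, nonempty down-set
$\lambda$ for this order. If $\lambda$ has $N$ cells, a standard tableau of shape
$\lambda$ is an increasing bijection $X:\lambda\to[N]$. The first row of
$\lambda$ consists of its cells of the form $(i,1,\ldots,1)$, and its length is
denoted by $n$. We choose $X$ uniformly at random and put
$$
X_i=X(i,1,\ldots,1),\qquad 1\leq i\leq n.
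$$
The standard deviation of a random variable is denoted by $\sd$.

For $d=2$, Pittel and Romik \cite{pitt} found the limit shape of a large
rectangular tableau. Marchal \cite{mar} identified its diagonals with Jacobi
ensembles. For the square, he deduced Gaussian fluctuations of order $n^{3/2}$
at the end of the first row, and Tracy--Widom fluctuations of order $n^{4/3}$
along the edges. Fleming and Forrester \cite{flem} had obtained the Airy process
for the continuous version of the model. Other planar shapes can be studied with
the determinantal formula of Gorin and Rahman \cite{gor}, see \cite{borga}, and
their global fluctuations are described by Raposo \cite{rap}.

All these works rely on exact formulas. For $d\geq 3$, no analogue of the hook
formula is known and even counting the tableaux is a challenge \cite{ekh}. We
are not aware of any earlier result giving the order of the edge fluctuations in
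this case.

Say that $\lambda$ is $\Lambda$-balanced if
$[\lceil n/\Lambda\rceil]^d\subset\lambda\subset[\lfloor\Lambda n\rfloor]^d$.
The cube $[n]^d$ is $1$-balanced.

\begin{thm}
Let $d\geq 3$ and $\Lambda\geq 1$. For every sufficiently small $\alpha>0$,
there exist $c,C>0$ such that, for $n$ large enough and every $\Lambda$-balanced
diagram whose first row has length $n$,
\begin{equation}\label{main}
c\,n^{d-2/3}\leq
\left(\frac1n\sum_{\alpha n\leq i\leq(1-\alpha)n}\sd(X_i)^{-3}\right)^{-1/3}
\leq C\,n^{d-2/3}.
\end{equation}
\end{thm}

The entries in this range have mean of order $n^d$. The relative size of the
fluctuations is therefore $n^{-2/3}$, whatever the dimension, and putting $d=2$
gives back Marchal's exponent $4/3$. The following is immediate from
\eqref{main}.

\begin{coro}
In the setting of Theorem 1, for every $\delta>0$, at most $(\delta/c)^3n$
indices $i\in[\alpha n,(1-\alpha)n]$ satisfy $\sd(X_i)\leq\delta n^{d-2/3}$. At
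least one index in this interval satisfies $\sd(X_i)\leq Cn^{d-2/3}$.
\end{coro}

Theorem 1 is a statement about an average. We do not prove that
$\sd(X_i)$ has order $n^{d-2/3}$ for each $i$, and we do not obtain a limit law.
What we do prove for each $i$, and for every shape, is a formula for the order
of the variance in terms of first moments. As in \cite{mar}, it is best stated
for tableaux with real entries.

\medskip\noindent
{\bf Definition}. For a finite poset $P$, let $\cO(P)$ be the set of
nondecreasing maps $P\to[0,1]$, that is, the order polytope of $P$ \cite{stan}.
Let $Y$ be uniform on $\cO(\lambda)$. Put $Y_i=Y(i,1,\ldots,1)$ for $i\in[n]$,
$Y_0=0$, $Y_{n+1}=1$, and
$$
u_i=\bbe Y_i,\qquad s_i=u_i-u_{i-1},\qquad \sigma_i=\sd(Y_i).
$$
We shall see that $0<s_1\leq\ldots\leq s_{n+1}$. The {\em curvature} of the first
row is
$$
\kappa_j=1-\frac{s_j}{s_{j+1}}\quad(1\leq j\leq n),\qquad
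\kappa_0=\kappa_{n+1}=1,
$$
with $\kappa_j=0$ for the other values of $j$. For $i\in[n]$, put
\begin{equation}\label{ell}
\ell_i=\min\Big\{\ell\in\{1,2,\ldots\}:\ \sum_{|j-i|\leq\ell}\kappa_j\geq
\ell^{-1/2}\Big\}.
\end{equation}

Thus $\ell_i$ is the distance over which the mean row bends by as much as a
random walk fluctuates.

\begin{thm}
There exist $c_d,C_d>0$ such that, for every $d$-dimensional Young diagram and
every $i\in[n]$,
$$
c_d\,s_i\sqrt{\ell_i}\leq\sigma_i\leq C_d\,s_i\sqrt{\ell_i}.
$$
\end{thm}

Several regimes are covered at once. For a single row, $\kappa_j=0$ on $[n]$,
so $\ell_i=\min(i,n+1-i)$ and we find the fluctuations of a Brownian bridge.
Where $s_j$ and $\kappa_j$ have order $1/n$, the length $\ell_i$ has order
$n^{2/3}$ and $\sigma_i$ has the Tracy--Widom order $n^{-2/3}$. Finally
$\ell_n=1$, so the last entry always fluctuates on the scale of the last gap.
Summing over the row gives a cube-root law for all shapes.

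\begin{thm}
There exist $c_d,C_d>0$ such that, for every $d$-dimensional Young diagram,
$$
c_d\Big(1+\sum_{j=1}^n\kappa_j\Big)\leq
\sum_{i=1}^n\Big(\frac{s_i}{\sigma_i}\Big)^3\leq
C_d\Big(1+\sum_{j=1}^n\kappa_j\Big).
$$
\end{thm}

To reach Theorem 1, one must also rule out that the first row is filled much
earlier than the bulk of the diagram. For a square this is read off the explicit
limit shape. In general it is provided by the next result.

\begin{thm}
There exists $C_d>0$ such that if $\lambda\subset[m]^d$, then
$u_i\geq\exp(-C_d\,m/i)$ for every $i\in[n]$.
\end{thm}

Section 2 collects the basic properties of the first row. Theorems 2 and 3 are
proved in Section 3, and Theorems 4 and 1 in Section 4. Section 5 describes what
remains open.

\section{First rows of continuous tableaux}

We use four classical results. The symbols $\vee$ and $\wedge$ denote the
coordinatewise maximum and minimum.

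\begin{itemize}
\item[(F1)] {\em The four functions theorem} \cite{ahl}, \cite[Theorem 2.1]{kar}.
If $f_1,\ldots,f_4$ are nonnegative measurable functions on $\bbr^k$ with
$f_1(z)f_2(z')\leq f_3(z\vee z')f_4(z\wedge z')$ for all $z,z'$, then
$\int f_1\int f_2\leq\int f_3\int f_4$. This implies the FKG inequality: for the
uniform law on a set closed under $\vee$ and $\wedge$, bounded nondecreasing
functions have nonnegative covariances.

\item[(F2)] {\em Log-concavity}. Affine images of log-concave laws are
log-concave. Let $\xi$ be a real log-concave variable with $\sd(\xi)=\sigma>0$.
Then its density is at most $1/\sigma$, each of the events
$\{\xi\geq\bbe\xi\}$ and $\{\xi\leq\bbe\xi\}$ has probability at least $1/e$,
and $\bbe(\xi-\bbe\xi)^4\leq C\sigma^4$ with $C$ absolute
\cite[Section 5]{lov}. If moreover $\xi\geq0$, then $\xi$ has an increasing
failure rate, so that $\bbe\xi^2\leq2(\bbe\xi)^2$ and
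$\bbp(\xi\leq t\,\bbe\xi)\leq t$ for $t>0$ \cite[Chapter 2]{bar}.

\item[(F3)] {\em The Brascamp--Lieb inequality} \cite{bra}. Consider a
probability density $e^{-U-W}$ on an open convex set, where $U$ is convex, possibly
taking the value $+\infty$, and $W$ is smooth with positive definite Hessian.
Then $\Var f\leq\bbe\langle(\nabla^2W)^{-1}\nabla f,\nabla f\rangle$ for smooth
$f$.

\item[(F4)] {\em A maximal inequality} \cite[Theorem 10.2]{bil}. If
$v_1,\ldots,v_k\geq0$ and $\bbe(S_q-S_p)^4\leq(v_{p+1}+\ldots+v_q)^2$ for
$0\leq p<q\leq k$, then
$\bbp(\max_q|S_q-S_0|\geq t)\leq Ct^{-4}(v_1+\ldots+v_k)^2$ with $C$ absolute.
\end{itemize}

The use of the FKG inequality for linear extensions goes back to Shepp
\cite{she}. We need it in the following form.

\begin{lem}
Let $Z$ be uniform on $\cO(P)$ and let $Q\subset P$. If $Q$ is an up-set, the
restriction of $Z$ to $Q$ is stochastically larger than a uniform element of
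$\cO(Q)$. If $Q$ is a down-set, it is stochastically smaller.
\end{lem}

\noindent{\bf Proof}

The density of the restriction at $z\in\cO(Q)$ is proportional to the volume of
the set of extensions of $z$ to $P$. If $Q$ is an up-set, $z$ only imposes upper
bounds on the other coordinates, so this volume is nondecreasing in $z$. If $Q$
is a down-set, it is nonincreasing. The FKG inequality concludes.\hfill$\Box$

\medskip
Let $\lambda^-$ be the poset $\lambda$ without its first row, and let
$e_1,\ldots,e_d$ be the canonical basis. For $z\in\cO(\lambda^-)$ and $j\in[n]$,
let $g_j(z)$ be the minimum of $z$ over those cells $(j,1,\ldots,1)+e_k$,
$2\leq k\leq d$, which belong to $\lambda$. If there is no such cell, put
$g_j(z)=1$. Each $g_j$ is nondecreasing, and
\begin{equation}\label{split}
\cO(\lambda)=\{(y,z):\ z\in\cO(\lambda^-),\ 0\leq y_1\leq\ldots\leq y_n,\
y_j\leq g_j(z)\mbox{ for all }j\}.
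\end{equation}
So the first row is an increasing sequence under the ceiling $g(z)$. Denote its
steps by $x_j=Y_j-Y_{j-1}$, $1\leq j\leq n+1$. They have means $s_j>0$.

\begin{lem}
(i) For $i\in[n]$, we have $s_i\leq s_{i+1}$ and $\sigma_i\geq s_i/\sqrt3$.

(ii) For all reals $a_1,\ldots,a_{n+1}$,
$$
\sd\Big(\sum_ja_jx_j\Big)\leq3\Big(\sum_ja_j^2s_j^2\Big)^{1/2}.
$$

(iii) Let $Z$ be uniform on $\cO(\lambda^-)$. For every $J\subset[n]$,
$$
\bbp(g_j(Z)\geq u_j\mbox{ for all }j\in J)\geq
\bbp(Y_j\geq u_j\mbox{ for all }j\in J)^{d-1}.
$$
\end{lem}

\noindent{\bf Proof}

(i) Given all the other entries, $Y_i$ is uniform on an interval
$[Y_{i-1},Y_{i-1}+w]$ with $Y_{i-1}+w\leq Y_{i+1}$. Hence
$2s_i=\bbe w\leq s_i+s_{i+1}$ and $\sigma_i^2\geq\bbe w^2/12\geq s_i^2/3$.

(ii) The square-root substitution used here is a known device for densities on
an orthant, see Klartag \cite{kla}. By \eqref{split}, the density $\rho$ of
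$(x_1,\ldots,x_n)$ on $(0,\infty)^n$ is proportional to
$\Vol\{z\in\cO(\lambda^-):g_j(z)\geq x_1+\ldots+x_j\mbox{ for all }j\}$. It is
log-concave, and nonincreasing in each coordinate. Therefore
$U(t)=-\log\rho(t_1^2,\ldots,t_n^2)$ is convex. The vector
$t=(\sqrt{x_j})_{j\leq n}$ has density proportional to $e^{-U-W}$, where
$W(t)=-\sum_j\log t_j$. By (F3) and (F2),
$$
\Var\Big(\sum_{j\leq n}a_jx_j\Big)\leq\bbe\sum_{j\leq n}t_j^2(2a_jt_j)^2
\leq8\sum_{j\leq n}a_j^2s_j^2 .
$$
Also $\sd(x_{n+1})\leq s_{n+1}$ by (F2). The triangle and Cauchy--Schwarz
inequalities give (ii).

(iii) Fix $k\in\{2,\ldots,d\}$ and let $Q$ be the set of cells of $\lambda$
whose $k$-th coordinate is at least $2$. It is an up-set of $\lambda^-$, while
its translate $Q-e_k$ is a down-set of $\lambda$. Applying Lemma 1 twice, we see
that $(Z(v))_{v\in Q}$ is stochastically larger than $(Y(v-e_k))_{v\in Q}$.
Consider the event that $Z((j,1,\ldots,1)+e_k)\geq u_j$ for every $j\in J$ for
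which this cell is in $\lambda$. Its probability is thus at least
$\bbp(Y_j\geq u_j\mbox{ for all }j\in J)$. These $d-1$ events are increasing,
and the FKG inequality gives the result.\hfill$\Box$

\section{The variance of an entry}

We first prove Theorem 2. Fix $i\in[n]$ and put $s=s_i$, $L=\min(i,n+1-i)$.
Since $\kappa_0=\kappa_{n+1}=1$, we have $\ell_i\leq L$. For $0\leq\ell\leq L$,
let
\begin{equation}\label{D}
D(\ell)=u_{i+\ell}-2u_i+u_{i-\ell}=\sum_{k=1}^{\ell}(s_{i+k}-s_{i+1-k})
=\sum_{j=i-\ell+1}^{i+\ell}|s_j-s|.
\end{equation}
The last expression uses Lemma 2 (i). It implies
\begin{equation}\label{l2}
\Big(\sum_{j=i-\ell+1}^{i+\ell}s_j^2\Big)^{1/2}\leq s\sqrt{2\ell}+D(\ell).
\end{equation}

\subsection{The lower bound}

We compare the row with a free bridge, in the spirit of the resampling arguments
of Corwin and Hammond \cite{cor}. Let $1\leq\ell\leq L$, $a=i-\ell$, $b=i+\ell$.
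Given all the entries except $Y_{a+1},\ldots,Y_{b-1}$, these are distributed as
$2\ell-1$ ordered uniform points of $[Y_a,Y_b]$, conditioned on the decreasing
event that they lie under the ceiling. By the FKG inequality, there is a
coupling in which
$$
Y_i\leq\tilde Y:=Y_a+(Y_b-Y_a)\beta,
$$
where $\beta$ has the Beta$(\ell,\ell)$ law and is independent of $(Y_a,Y_b)$.
Hence $\bbe|\tilde Y-Y_i|=\bbe\tilde Y-u_i=D(\ell)/2$. The median of $\beta$ is
$1/2$, and $\bbe|\beta-1/2|\geq c_0\ell^{-1/2}$ for an absolute constant
$c_0\in(0,1)$. Since $u_b-u_a\geq\ell s$,
\begin{equation}\label{low}
\sigma_i\geq\bbe|\tilde Y-u_i|-\frac{D(\ell)}2\geq
c_0s\sqrt\ell-\frac{D(\ell)}2 .
\end{equation}

If $\ell_i-1<4/c_0^2$, the lower bound of Theorem 2 follows from Lemma 2 (i).
Otherwise, put $\eta=(\ell_i-1)^{-1/2}\leq1/2$. The minimality in \eqref{ell}
gives $\sum_{|j-i|<\ell_i}\kappa_j<\eta$, whence
$$
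\frac{s_{i-\ell_i+1}}{s_{i+\ell_i}}=\prod_{|j-i|<\ell_i}(1-\kappa_j)\geq1-\eta .
$$
So $s_{i+\ell_i}\leq2s$ and $s_{i+\ell_i}-s_{i-\ell_i+1}\leq2\eta s$. By
\eqref{D}, $D(\ell)\leq2\eta\ell s$ for $\ell\leq\ell_i$. Taking
$\ell=\lfloor c_0^2(\ell_i-1)/4\rfloor\geq1$ in \eqref{low} yields
$\sigma_i\geq c_0s\sqrt\ell/2$, which is the desired bound.

\subsection{The upper bound}

Here is the idea. Where the row sags under its ceiling, lifting the ceiling
multiplies the available volume by a large factor. If $\sigma_i$ were large,
Lemma 2 (iii) would show that such high ceilings are likely even in the absence
of the row. By the four functions theorem, low and sagging rows would then be
unlikely, whereas they occur with probability at least $1/4$.

Put $M=4^d+1$ and $K=100(60M+50)$. Let $\ell$ be the least integer in $[1,L]$
such that
\begin{equation}\label{sag}
D(\ell)\geq Ks\sqrt\ell,
\end{equation}
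or $\ell=L$ if there is none. Put $\tau=s\sqrt\ell$. In both cases
$D(\ell-1)\leq K\tau$.

\medskip\noindent
{\em Step 1: $\ell\leq C_d\ell_i$.} We may assume $\ell-1>\ell_i$, so that
$[i-\ell_i,i+\ell_i]\subset[1,n]$. Then
$$
\frac{s_{i-\ell_i}}{s_{i+\ell_i+1}}=\prod_{|j-i|\leq\ell_i}(1-\kappa_j)\leq
\exp(-\ell_i^{-1/2})\leq1-\frac1{2\sqrt{\ell_i}} .
$$
Thus $s_{i+k}-s_{i+1-k}\geq s/(2\sqrt{\ell_i})$ for $\ell_i<k\leq L$. Inserting
this into $D(\ell-1)\leq K\tau$ gives
$\ell-1-\ell_i\leq2K\sqrt{\ell\ell_i}$, which proves the claim.

It remains to show that $\sigma_i\leq C_d\tau$. If \eqref{sag} never holds, then
$\ell=L$ and one of $Y_{i-L},Y_{i+L}$ is deterministic. Lemma 2 (ii) and
\eqref{l2} then give $\sigma_i\leq3(\sqrt2+K)\tau$. From now on, assume
\eqref{sag}.

\medskip\noindent
{\em Step 2: the shape of the row near $i$.} Put $a=i-\ell$, $b=i+\ell$,
$J=\{a+1,\ldots,b-1\}$ and $h=60M\tau$. For a row $y$, with $y_0=0$ and
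$y_{n+1}=1$, write
$$
V=y_i-y_a,\qquad V'=y_b-y_i .
$$
Take $y=Y$. By Lemma 2, $\sd(V)\leq3\tau$, so Chebyshev's inequality gives
\begin{equation}\label{e1}
\bbp(|V-(u_i-u_a)|<30\tau)\geq0.99 .
\end{equation}
Next, $V'-V=G+G'$, where
$$
G=\sum_{j=i+1}^b\frac s{s_j}x_j-\sum_{j=a+1}^i\frac s{s_j}x_j,\qquad
G'=\sum_{j=a+1}^b\Big|1-\frac s{s_j}\Big|x_j .
$$
The variable $G$ is centered and $\sd(G)\leq5\tau$ by Lemma 2 (ii), so
$\bbp(G<-50\tau)\leq0.01$. The variable $G'$ is nonnegative and log-concave, with
mean $D(\ell)\geq K\tau$. By (F2), $\bbp(G'<K\tau/100)\leq0.01$. By the choice of
$K$,
\begin{equation}\label{e2}
\bbp(V'-V\geq h)\geq0.98 .
\end{equation}
Finally, by Lemma 2 (ii) and (F2), the sequence $(Y_j-u_j)_{j\in J}$ satisfies
the assumption of (F4) with $v_j=Cs_j^2$, $a+2\leq j\leq b-1$. Applying
\eqref{l2} to $\ell-1$ bounds the sum of these $v_j$ by $C(\sqrt2+K)^2\tau^2$.
So there is a constant $B$, depending only on $d$, such that
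\begin{equation}\label{e3}
\bbp\Big(\max_{j\in J}|(Y_j-u_j)-(Y_i-u_i)|\leq B\tau\Big)\geq0.99 .
\end{equation}

Suppose, for a contradiction, that $\sigma_i\geq100(B\tau+h)$. By (F2), each of
the events $\{Y_i\geq u_i+B\tau\}$ and $\{Y_i\leq u_i-B\tau-h\}$ has probability
at least $1/e-0.01$. Let $\cE$ be the set of rows $0<y_1<\ldots<y_n<1$ such that
$$
|V-(u_i-u_a)|<30\tau,\qquad V'-V\geq h,\qquad y_j\leq u_j-h\ \mbox{ for all }
j\in J .
$$
Since $1/e-0.05>1/4$, we deduce from \eqref{e1}, \eqref{e2} and \eqref{e3} that
\begin{equation}\label{quarter}
\bbp((Y_1,\ldots,Y_n)\in\cE)\geq\frac14,\qquad
\bbp(Y_j\geq u_j\mbox{ for all }j\in J)\geq\frac14 .
\end{equation}

\noindent
{\em Step 3: lifting the row.} For $y\in\cE$ and $0\leq r\leq h$, define $T_ry$
by
$$
(T_ry)_j=\left\{
\begin{array}{ll}
y_j+r(y_j-y_a)/V&\mbox{if }a<j\leq i,\\
y_j+r(y_b-y_j)/V'&\mbox{if }i\leq j<b,\\
y_j&\mbox{if }j\notin J.
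\end{array}\right.
$$
This map replaces $(V,V')$ by $(V+r,V'-r)$ and keeps the relative positions of
the points inside each of the two intervals. The row $T_ry$ is increasing, and
$(T_ry)_j\leq y_j+h\leq u_j$ for $j\in J$. The map $T_r$ is injective, and since
$r\leq V'-V$, its Jacobian satisfies
$$
\Big(\frac{(V+r)(V'-r)}{VV'}\Big)^{\ell-1}\geq1 .
$$
On $\cE$, the quantity $V$ lies in an open interval of length $60\tau$. So the
$M$ sets $T_r\cE$, for $r=0,60\tau,\ldots,60(M-1)\tau$, are disjoint.

Define four functions, which vanish outside $\cO(\lambda^-)$ and are given on
$\cO(\lambda^-)$ by
\begin{eqnarray*}
f_1(z)&=&{\bf 1}_{\{g_j(z)\geq u_j\ {\rm for\ all}\ j\in J\}},\\
f_2(z)&=&\Vol\{y\in\cE:\ y\leq g(z)\},\\
f_3(z)&=&M^{-1}\Vol\{y:\ 0\leq y_1\leq\ldots\leq y_n,\ y\leq g(z)\},\\
f_4(z)&=&1 .
\end{eqnarray*}
Let $z,z'\in\cO(\lambda^-)$ with $f_1(z)=1$, and let $y\in\cE$ with
$y\leq g(z')$. Then $T_ry$ is below $g(z)$ on $J$ and below $g(z')$ outside $J$.
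Hence $T_ry\leq g(z\vee z')$. Summing over the $M$ values of $r$, we get
$f_2(z')\leq f_3(z\vee z')$. So the assumption of (F1) holds. Divide its
conclusion by $\Vol\cO(\lambda^-)\Vol\cO(\lambda)$ and use \eqref{split}. With
$Z$ uniform on $\cO(\lambda^-)$, this gives
$$
\bbp(g_j(Z)\geq u_j\mbox{ for all }j\in J)\ \bbp((Y_1,\ldots,Y_n)\in\cE)
\leq\frac1M .
$$
By Lemma 2 (iii) and \eqref{quarter}, the left-hand side is at least $4^{-d}$.
This contradicts $M=4^d+1$. Therefore $\sigma_i\leq100(B+60M)\tau$, and Theorem 2
is proved.\hfill$\Box$

\subsection{Summing along the row}

\begin{lem}
For every nonempty interval of integers $I\subset[n]$,
$$
\frac{|I|}{6n}\sum_{j\in I}\kappa_j\leq\sum_{i\in I}\ell_i^{-3/2}\leq
C\Big(1+\sum_{j\in I}\kappa_j\Big),
$$
where $C$ is an absolute constant.
\end{lem}

\noindent{\bf Proof}

From \eqref{ell} we get $|\ell_{i+1}-\ell_i|\leq1$ and
$\sum_{|j-i|<\ell_i}\kappa_j\leq2\ell_i^{-1/2}$. Hence
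$$
\sum_{i\in I}\ell_i^{-3/2}\geq\frac12\sum_{j\in I}\kappa_j
\sum_{i\in I,\ |i-j|<\ell_i}\frac1{\ell_i}.
$$
Given $j\in I$, at least $\min(\ell_j/2,|I|)\geq\ell_j|I|/(2n)$ indices
$i\in I$ satisfy $|i-j|<\ell_j/2$. For these, $|i-j|<\ell_i<3\ell_j/2$. So the
inner sum is at least $|I|/(3n)$, which gives the lower bound.

For the upper bound, let $I_i=[i-\ell_i,i+\ell_i]$. Examine the indices $i\in I$
in nondecreasing order of $\ell_i$, and select $i$ if $I_i$ is disjoint from the
intervals of all previously selected indices. Each $i\in I$ can then be attached
to a selected $k$ such that $\ell_k\leq\ell_i$ and $I_k$ meets $I_i$. In that
case $\ell_i\geq\max(\ell_k,|i-k|/2)$. The indices attached to $k$ thus
contribute at most
$$
\sum_{i\in{\mathbb Z}}\max(\ell_k,|i-k|/2)^{-3/2}\leq C\ell_k^{-1/2}\leq
C\min\Big(1,\sum_{j\in I_k}\kappa_j\Big).
$$
The selected intervals are disjoint, so all but at most two of them lie between
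the endpoints of $I$. Summing over $k$ concludes.\hfill$\Box$

\medskip
Theorem 3 follows from Theorem 2, Lemma 3 with $I=[n]$, and the fact that
$\ell_1=1$.

\section{Asymptotic results}

\subsection{Proof of Theorem 4}

We view a box as a stack of identical layers and approach the lowest layer by
halving the stack repeatedly. The height of a layer is measured by the volume of
the layers that fit under it. The point is that the losses in this quantity are
summable over the successive halvings.

Fix $m\geq1$. Let $R$ be a finite nonempty poset, $S=[m]\times R$, and let
$b:S\to(0,1]$ be any function. Put
$$
\cO_b=\{y\in\cO(S):\ 0<y\leq b\},\qquad
A(b)=1-\frac1{|S|}\log\left((m!)^{|R|}\Vol\cO_b\right).
$$
Then $1\leq A(b)<\infty$, and $A(b)$ is nonincreasing in $b$. An element
$y\in\cO_b$ may itself serve as a ceiling, so $A(y)$ is defined and
$A(y)\geq A(b)$. For a poset $T$, denote by $b^T$ the function on
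$[m]\times(R\times T)$ which equals $b$ on each layer $S\times\{t\}$. For
$1\leq r\leq2m$, put $\varepsilon_r=(r/m)^{1/4}$.

\begin{lem}
There is an absolute constant $C$ such that:

(i) if $y$ is uniform on $\cO_b$, then $\bbe A(y)\leq(1+C\varepsilon_1)A(b)$;

(ii) for $1\leq r\leq2m$, $A(b^{[r]})\leq(1+C\varepsilon_r)A(b)$.
\end{lem}

\noindent{\bf Proof}

Let $y$ be uniform on $\cO_b$ and write $A=A(b)$. With respect to the law of
$|R|$ independent ordered samples of $m$ uniform points of $[0,1]$, the law of
$y$ has density at most $e^{|S|(A-1)}$. Hence
$\bbe\prod_{v\in S}y(v)^{-1/2}\leq e^{|S|(A-1)}2^{|S|}\leq e^{|S|A}$. By Jensen's
inequality,
\begin{equation}\label{logs}
\sum_{v\in S}\bbe\log\frac1{y(v)}\leq2|S|A .
\end{equation}

Let $\delta=\varepsilon_r/r$, so that $(m\delta)^{-1/3}=\varepsilon_r$. Round
$y$ by putting $\pi(v)=\lfloor\delta^{-1}\log(1/y(v))\rfloor$. We estimate the
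Shannon entropy $H$ of the random array $\pi$. Set $\pi(m+1,q)=0$. Then $\pi$ is
determined by the nonnegative integers
$$
\gamma_{j,q}=\pi(j,q)-\pi(j+1,q),\qquad (j,q)\in S,
$$
and $\sum_{j,q}j\,\bbe\gamma_{j,q}=\sum_v\bbe\pi(v)\leq2|S|A/\delta$ by
\eqref{logs}. Among nonnegative integer variables with mean $t$, the geometric
one has the largest entropy, namely $\log(1+t)+t\log(1+1/t)\leq Ct^{1/3}$.
Subadditivity of entropy and H\"older's inequality give
$$
H\leq C\sum_{j,q}(\bbe\gamma_{j,q})^{1/3}\leq
C\Big(\frac{2|S|A}\delta\Big)^{1/3}\Big(|R|\sum_{j=1}^mj^{-1/2}\Big)^{2/3}
\leq2C|S|\Big(\frac A{m\delta}\Big)^{1/3}.
$$
Since $A\geq1$, we obtain
\begin{equation}\label{ent}
H\leq2C|S|\varepsilon_rA .
\end{equation}

Let $\Gamma(y)$ be the set of points of $\cO_b$ with the same rounding as $y$.
By definition of the entropy,
\begin{equation}\label{cell}
\bbe\log\Vol\Gamma(y)=\log\Vol\cO_b-H .
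\end{equation}
Moreover, any two points $y',y''$ of $\Gamma(y)$ satisfy $e^{-\delta}y'\leq y''$.

For (i), take $r=1$. We have $e^{-\delta}\Gamma(y)\subset\cO_y$, so \eqref{cell}
gives $\bbe A(y)\leq A+H/|S|+\delta$. We conclude by \eqref{ent}.

For (ii), use \eqref{cell} to choose a set $\Gamma=\Gamma(y)$ with
$\log\Vol\Gamma\geq\log\Vol\cO_b-H$. For any $y^1,\ldots,y^r\in\Gamma$, the
layers $e^{-(r-t)\delta}y^t$, $1\leq t\leq r$, are nondecreasing in $t$ and lie
under $b$. So they form a point of $\cO_{b^{[r]}}$. This gives
$A(b^{[r]})\leq A+H/|S|+r\delta$, and we conclude by \eqref{ent} again, since
$r\delta=\varepsilon_r$.\hfill$\Box$

\begin{prop}
For every $k\geq0$, there is a constant $C_k$, independent of $m$, $R$ and $b$,
with the following property. Let $r\leq2m$ be a power of $2$, let $Z$ be uniform
on $\cO_{b^T}$ with $T=[r]^k$, and let $y$ be the lowest layer of $Z$, that is,
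its restriction to $S\times\{(1,\ldots,1)\}$. Then
$$
\bbe A(y)\leq(1+C_k\varepsilon_r)A(b).
$$
\end{prop}

\noindent{\bf Proof}

We argue by induction on $k$. The case $k=0$ is Lemma 4 (i). Fix $k\geq1$, and
let $\theta(r)$ be the supremum of $\bbe A(y)/A(b)$ over all $R$ and $b$. By
Lemma 4 (i), $\theta(1)\leq1+C\varepsilon_1$.

Let $r\geq2$. For $j\in[k]$ and $t\in[r]$, let $y^{j,t}$ be the layer of $Z$
whose index has $j$-th coordinate $t$ and all other coordinates $1$. Regard $Z$
as a stack indexed by $[r]^{k-1}$, by absorbing the $j$-th factor of $T$ into
$R$. Its ceiling is then $b^{[r]}$ and its lowest layer is
$y^j=(y^{j,1},\ldots,y^{j,r})$. The induction hypothesis and Lemma 4 (ii) give
$$
\bbe A(y^j)\leq(1+C_{k-1}\varepsilon_r)A(b^{[r]})\leq(1+C'\varepsilon_r)A(b),
$$
where $C'$ depends only on $k$. Put $b_j=y^{j,r/2+1}$. We have $y^{j,t}\leq b_j$
for $t\leq r/2$, and $y^{j,t}\leq b$ for all $t$. Dropping the inequalities
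between layers can only increase a volume, so
$$
A(y^j)\geq\frac1r\sum_{t=1}^rA(y^{j,t})\geq\frac{A(b_j)+A(b)}2 .
$$
Therefore $\bbe A(b_j)-A(b)\leq2C'\varepsilon_rA(b)$.

Let $\tilde b=b_1\wedge\ldots\wedge b_k$. For fixed $b_1,\ldots,b_k$, the sets
$\cO_{b_j}$ are decreasing events in $\cO_b$, and their intersection is
$\cO_{\tilde b}$. The FKG inequality gives
$A(\tilde b)-A(b)\leq\sum_j(A(b_j)-A(b))$. Hence
\begin{equation}\label{tilde}
\bbe A(\tilde b)\leq(1+2kC'\varepsilon_r)A(b).
\end{equation}

Now condition on all the layers whose index is outside $T'=[r/2]^k$. They
determine $\tilde b$. Each of them lies above some $b_j$, hence above $\tilde b$.
Their indices form an up-set, so they only impose upper bounds on the remaining
layers. The latter are thus uniformly distributed under a ceiling which is at
least $\tilde b^{T'}$. By the FKG inequality, they are stochastically larger than
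a uniform point of $\cO_{\tilde b^{T'}}$. Since $A$ is nonincreasing, the
conditional expectation of $A(y)$ is at most $\theta(r/2)A(\tilde b)$. With
\eqref{tilde}, we get
$$
\theta(r)\leq(1+2kC'\varepsilon_r)\,\theta(r/2).
$$
The sum of $\varepsilon_{r'}$ over the powers of two $r'\leq r$ is at most
$7\varepsilon_r$, and $\varepsilon_r\leq2$. Iterating yields
$\theta(r)\leq1+C_k\varepsilon_r$.\hfill$\Box$

\medskip
We can now prove Theorem 4. Let $r\in[m,2m)$ be a power of $2$. Apply
Proposition 1 with $R$ a single point, $b=1$ and $k=d-1$. Then $A(b)=1$, and $y$
is the first row of a uniform point of $\cO([m]\times[r]^{d-1})$. We obtain
$\bbe A(y)\leq C_d$. The quantity $m!\Vol\cO_y$ is the probability that an ordered
sample of $m$ uniform points lies under $y$. This requires $i$ of the points to
be at most $y_i$, so $m!\Vol\cO_y\leq2^my_i^i$. Hence
$A(y)\geq(i/m)\log(1/y_i)$, and Jensen's inequality gives
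$\bbe y_i\geq\exp(-C_dm/i)$. Finally, $\lambda$ is a down-set of
$[m]\times[r]^{d-1}$, so $u_i\geq\bbe y_i$ by Lemma 1.\hfill$\Box$

\subsection{Proof of Theorem 1}

We use the coupling of the two models described in \cite{mar}. Let
$U_1<\ldots<U_N$ be an ordered sample of uniform points of $[0,1]$, independent
of $X$. Then $Y(v)=U_{X(v)}$ defines a uniform point of $\cO(\lambda)$. The first
two moments of the $U_k$ give $\bbe X_i=(N+1)u_i$ and
\begin{equation}\label{XY}
\Var X_i=(N+1)(N+2)\sigma_i^2-(N+1)u_i(1-u_i).
\end{equation}

We first bound $u_i$ from above. Consider the cube $[m]^d$ and let $i\leq m$. By
symmetry, with probability at least $1/d$, the entry $X_i$ is the smallest of the
entries in the $d$ cells $(1,\ldots,1)+(i-1)e_k$. On this event, every smaller
entry lies in $[i-1]^d$, so $X_i\leq i^d$. Independently, Markov's inequality
gives $U_{i^d}\leq2(i/m)^d$ with probability at least $1/2$. Hence
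$\bbp(Y_i\leq2(i/m)^d)\geq1/(2d)$, and the last inequality of (F2) gives
$\bbe Y_i\leq4d(i/m)^d$. Now let $\lambda$ be $\Lambda$-balanced. Using Lemma 1
for the upper bound and Theorem 4 for the lower one,
\begin{equation}\label{two}
u_i\leq4d\Big(\frac{\Lambda i}n\Big)^d\quad(i\leq n/\Lambda),\qquad
u_i\geq\exp\Big(-\frac{C_d\Lambda n}i\Big)\quad(i\leq n).
\end{equation}

Since the $s_j$ are nondecreasing and sum to $1$, we have
\begin{equation}\label{slopes}
\frac{u_i}i\leq s_i\leq s_{i+1}\leq\frac1{n+1-i}\quad(i\leq n),\qquad
s_i\leq\frac{u_{2i}}i\quad(2i\leq n).
\end{equation}
Let $\alpha\leq1/(4\Lambda)$, $n\geq1/\alpha$, $p=\lceil\alpha n\rceil$ and
$q=\lceil n/2\rceil$. By \eqref{two} and \eqref{slopes}, $s_q\geq c_1/n$ and
$s_p\leq C_1\alpha^{d-1}/n$, where $c_1,C_1>0$ depend only on $d$ and $\Lambda$.
Fix $\alpha$ small enough that $C_1\alpha^{d-1}\leq c_1/2$. Let $I$ be the set of
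integers in $[\alpha n,(1-\alpha)n]$, and write $\asymp$ for equality up to
factors depending only on $d,\Lambda,\alpha$.

By \eqref{two} and \eqref{slopes}, $s_i\asymp s_{i+1}\asymp1/n$ for $i\in I$.
Therefore
$$
\frac12\leq1-\frac{s_p}{s_q}\leq\sum_{j\in I}\kappa_j\leq
\sum_{j\in I}\log\frac{s_{j+1}}{s_j}\leq C(d,\Lambda,\alpha).
$$
Lemma 3 gives $\sum_{i\in I}\ell_i^{-3/2}\asymp1$, while Theorem 2 gives
$\sigma_i\asymp\sqrt{\ell_i}/n$ for $i\in I$. Hence
\begin{equation}\label{cont}
\Big(\frac1n\sum_{i\in I}\sigma_i^{-3}\Big)^{-1/3}\asymp n^{-2/3}.
\end{equation}
This holds for every $d\geq2$. Finally, $N\asymp n^d$, so
$N\sigma_i^2\asymp n^{d-2}\ell_i$ for $i\in I$. If $d\geq3$, this tends to
infinity uniformly in $i$, and the last term of \eqref{XY} is negligible. Thus
$\sd(X_i)\asymp n^d\sigma_i$ for $i\in I$ and $n$ large, and \eqref{cont} becomes
\eqref{main}.\hfill$\Box$

\section{Concluding remarks}

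We have shown that the total curvature of the middle part of an edge has order
$1$, but not that it is evenly spread. This is the only reason why Theorem 1
involves an average. We expect the pointwise statement to hold.

\begin{conj}
For the cube $[n]^d$ and every $t\in(0,1)$, the standard deviation of
$X_{\lfloor tn\rfloor}$ has order $n^{d-2/3}$.
\end{conj}

For $d=2$ this is the scale found in \cite{mar}. Theorem 2 reduces the conjecture
to a question on first moments. It would suffice to show that, away from the two
ends of the row, $\sum_{j\in I}\kappa_j$ has order $|I|/n$ for every interval $I$
of length at least $n^{2/3}$.

The balance expressed by \eqref{ell} is the one that governs a Brownian motion
pushed by a curved barrier, as studied by Ferrari and Spohn \cite{fer}. Here the
barrier is random and reacts to the row, and Section 3.2 shows that it cannot
carry the row further than this balance predicts. Cube-root variance bounds have
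also been proved without determinantal formulas for the corner growth model by
Bal\'azs, Cator and Sepp\"al\"ainen \cite{bal}, using its explicit stationary
measures. We use no such measure. Its role is played by the translation argument
of Lemma 2 (iii).

The limit law is open for $d\geq3$, and it need not be the Tracy--Widom
distribution. In the plane, the rows close to the edge are totally ordered and
form a family of non-intersecting paths. In higher dimension they are only
partially ordered, and incomparable rows may cross. It seems plausible that each
dimension has its own edge law, all of them sharing the same exponent.

\end{document}
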